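# Compatible Labels on a Lattice of Knight's Moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** This note gives a short proof of Knuth and Raghunathan's theorem that the METAFONT labeling problem is NP-complete. The reduction starts from ordinary satisfiability and needs no planar formulas. It takes one periodic pattern of points and alters it by inserting or deleting single points.

---

To satisfy a set of clauses, we pick a literal from each one without picking two that are complementary. To letter a map, we pick a position for each name without picking two that collide. Knuth and Raghunathan [4] treated both tasks as cases of their *problem of compatible representatives*, and they proved that the second remains NP-complete in the following austere form.

An instance of the METAFONT labeling problem, `MFL`, is a set of integer points $p_1,\ldots,p_n$ in the plane, called *dots*. The question is whether there are integer points $x_1,\ldots,x_n$, called *labels*, whose Euclidean distances satisfy

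$$|x_j-p_j|=1,\qquad |x_j-p_k|>1,\qquad |x_j-x_k|\ge 2\qquad\text{for all } j\ne k.$$

Say that two points are *adjacent* if their distance is 1, and that they *touch* if it is less than 2. Then each dot must point north, east, south, or west to its label; no label may lie on or adjacent to another dot; and no two labels may touch.

The proof in [4], the only one I know of, begins with Lichtenstein's theorem on planar 3SAT [5] and a rectilinear drawing of the formula. It builds the variables from trees of four-dot clusters and the clauses from combs with adjustable arms, and it connects them by two kinds of junction. Formann and Wagner [2] and Marks and Shieber [6] proved hardness for related problems in which each point is a corner of its label.

We shall see that planarity is unnecessary, because two signals can cross at a single dot. No variable gadgets or routing are needed either. The only result assumed is Cook's theorem that satisfiability of formulas in conjunctive normal form is NP-complete [1].

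Some of the ingredients are old. Chains of labels that push one another are used in [4], and the "clash" relation below comes from Karp's reduction of satisfiability to the clique problem [3]. Marx [7] used an array in which the two coordinates of a square carry independent information.

**A simple pattern.** Consider the lattice generated by the knight's moves $u=(2,1)$ and $v=(-2,1)$, and write

$$[a,b]=au+bv=(2a-2b,\;a+b).$$

This point lies in *column* $a$ and *row* $b$. Thus rows run in direction $u$, columns run in direction $v$, and reflection in the vertical axis interchanges them. Call $[a,b]$ a *hub* if $a$ and $b$ are both even, and a *link* if exactly one of them is odd. Hubs and links alternate along every even-numbered row or column; these will be our *lines*. Each hub is on two lines, and each link is on one.

Suppose the dots are hubs (`H`) and links (`L`):

```
L - + - L - + - L - + - L
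. + H + . . . . . + H + .
L - + - L - + - L - + - L
. . . . . + H + . . . . .
L - + - L - + - L - + - L
. + H + . . . . . + H + .
L - + - L - + - L - + - L
```

A label is *ordinary* if it belongs to a hub (`+`), or if it belongs to a link and lies east or west of it (`-`). As the picture shows, an ordinary label is never adjacent to a second hub or link.

Say that a dot *leans forward* in its row if it points north or east, and that it leans forward in its column if it points north or west. Otherwise it leans *backward*. The four directions of a hub give all four combinations of leanings in its two lines, while the two ordinary directions of a link give both leanings in its one line. The whole proof rests on the following fact.

> $(*)$ Two ordinary labels touch if and only if their dots are consecutive on a line, with the first leaning forward and the second leaning backward in that line.

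Indeed, the ordinary positions lie in the $3\times3$ blocks centered at hubs, and different blocks do not touch. Within the block of a hub $h$, the corners belong to the links $h\pm u$ and $h\pm v$, and they do not touch each other. The link $h+u$ uses the northeast corner just when it leans backward, and that corner touches just the north and east positions of $h$. The link $h-u$ uses the southwest corner just when it leans forward, and that corner touches just the south and west positions. This proves $(*)$ for rows, and reflection proves it for columns.

**A hard pattern.** Given a formula, write out its clauses as one string $\sigma_0\sigma_1\ldots\sigma_m$ of literals and bars, with a bar at each end and a bar between successive clauses. For example,

$$|\;y\;\bar z\;w\;|\;\bar y\;z\;|\;\bar w\;|\,.$$

Two indices $s\ne t$ *clash* if $\sigma_s$ and $\sigma_t$ are literals that are complementary or lie in the same clause. The formula is satisfiable if and only if we can choose one index from each clause so that no two chosen indices clash.

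Put dots on all hubs and links $[a,b]$ with $-1\le a,b\le 4m$, omitting the hubs with $a\equiv b\equiv2\pmod 4$. Call the hubs $[4s,4t]$ *crossings*. Now make three kinds of alteration:

1. For each bar $\sigma_t$, insert dots at $[0,4t]+(-1,1)$ and $[4t,0]+(1,1)$.
2. For each literal $\sigma_t$, delete the dots $[-1,4t]$ and $[4t,-1]$.
3. For each ordered pair $(s,t)$ that clashes, insert a dot at $[4s,4t]+(0,2)$.

This is the entire construction. It has $O(m^2)$ dots, it is computable in polynomial time, and it is symmetric about the vertical axis.

Up to reflection, the alterations look as follows near their crossings. Here `@` is an inserted dot, `x` is a deleted one, and `*` is a label that we will use later.

```
          bar            literal           clash
 4   . . . . . . .    . . . . . . .    . . . . . . .
 3   . L . . . L .    . L . . . L .    . L . * . L .
 2   . . * . . . .    . . . . . . .    . . . @ . . .
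 1   . L @ . . L .    . L . . . L .    . L . . . L .
 0   . . . H . . .    . * . H . . .    . . . H . . .
-1   . L . . . L .    . x . . . L .    . L . . . L .
```

When $\sigma_t$ is a literal, we call the links $[0,4t+1]$ and $[4t+1,0]$ its *valves*. The valve in the middle picture is just above the `*`.

**From labels to literals.** Suppose the dots have been labeled. A link $[a,b]$ with $0\le a,b<4m$ has the dot $[a+1,b+1]$ two units above it, so it cannot point north. Unless it is a valve, it also has the dot $[a-1,b-1]$ two units below it, so it cannot point south. Hence all these links have ordinary labels, except that valves may point south.

Consider the clause between bars $\sigma_r$ and $\sigma_{r'}$, and follow column 0. The link $[0,4r+1]$ has an inserted dot in its east position, so it leans forward. The hub $[0,4r']$ has an inserted dot adjacent to both its north and west positions, so it leans backward. Somewhere between them, a forward dot is therefore followed by a backward one. The forward dot has an ordinary label, so by $(*)$ the backward dot does not. It must be a valve $[0,4t+1]$ that points south, where $r<t<r'$.

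The label of this valve touches the west position of the preceding hub $[0,4t]$. Since that hub leans forward in its column, it points north. Hence it also leans forward in its row, and by $(*)$ *all of row $4t$ leans forward*.

Thus the $j$th clause contains an index $t_j$ such that row $4t_j$ leans forward. By symmetry it also contains an index $s_j$ such that column $4s_j$ leans forward. For all $j$ and $k$, the crossing $[4s_j,4t_k]$ now points north. It can have no dot two units above it, so $s_j$ and $t_k$ do not clash. Taking $j=k$ shows that $s_j=t_j$. Consequently no two of the $t_j$ clash, and the formula is satisfiable.

**From literals to labels.** Conversely, suppose one index has been chosen from each clause, with no clashes. For each chosen $t$, let $\sigma_r$ be the nearest bar to its left. Make the dots $[0,b]$ with $4r<b\le4t$ lean forward in column 0, and make all of row $4t$ lean forward. Do the same in the mirror image, and let every other leaning be backward.

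These leanings determine an ordinary label for every hub and link. A forward dot is followed by a backward one only when the latter is a valve of a chosen literal. Let those valves point south instead, and let all inserted dots point north. By $(*)$, no two of the remaining ordinary labels touch.

We still have to check the points marked `*` and `@`. Those belonging to different crossings are far apart, since two crossings differ by at least 8 in some coordinate. Only the crossing $[0,0]$ is altered twice, and its dots $(\pm1,1)$ and labels $(\pm1,2)$ do not interfere with each other. The pictures show that each `*` is adjacent to no dot but its own. So it suffices to verify that no ordinary label touches a `*`, or lies on or adjacent to an `@`.

Take the crossing in question as the origin. The hub $(0,4)$ was omitted. The links $(\pm2,3)$, if present, are on lines numbered 2 modulo 4, so they lean backward, away from the block of that hub. Therefore the rectangle

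$$R=\{(x,y): -2\le x\le2,\ 2\le y\le4\}$$

contains no ordinary label. Up to reflection there are three cases.

- *Bar.* Outside $R$, the only ordinary positions that could offend are $(-1,1)$, $(-1,0)$, and $(0,1)$. They are unused, because the crossing points south and the link $(-2,1)$, if present, points west.
- *Literal.* A chosen valve has its label at $(-2,0)$. The ordinary positions touching it are those of the valve itself, those of the deleted link, and $(-1,0)$. The last is unused, because the crossing points north.
- *Clash.* Outside $R$, the only position that could offend is $(0,1)$. It is unused, because the two clashing indices were not both chosen.

The labeling is therefore valid. Since a proposed labeling can be checked in polynomial time, `MFL` belongs to NP, and we conclude that **`MFL` is NP-complete**.

**Further remarks.** The geometry used nothing about literals except the symmetric relation of clashing. We can therefore replace the clauses by arbitrary finite sets $A_1,\ldots,A_k$ with any compatibility relation. Let two indices clash when they lie in the same set, or when the element from the earlier set is incompatible with the element from the later one. The same construction then translates any finite problem of compatible representatives directly into an instance of `MFL`, with $O(m^2)$ dots and coordinates of magnitude $O(m)$, where $m=k+\sum_j|A_j|$.

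### References

[1] Stephen A. Cook, *The complexity of theorem-proving procedures*, Proceedings of the Third ACM Symposium on Theory of Computing (1971), pp. 151–158.

[2] Michael Formann and Frank Wagner, *A packing problem with applications to lettering of maps*, Proceedings of the Seventh ACM Symposium on Computational Geometry (1991), pp. 281–288.

[3] Richard M. Karp, *Reducibility among combinatorial problems*, in Complexity of Computer Computations, Plenum, New York, 1972, pp. 85–103.

[4] Donald E. Knuth and Arvind Raghunathan, *The problem of compatible representatives*, SIAM Journal on Discrete Mathematics, 5 (1992), pp. 422–427; arXiv:cs/9301116.

[5] David Lichtenstein, *Planar formulae and their uses*, SIAM Journal on Computing, 11 (1982), pp. 329–343.

[6] Joe Marks and Stuart Shieber, *The computational complexity of cartographic label placement*, Technical Report TR-05-91, Harvard University, 1991.

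[7] Dániel Marx, *Efficient approximation schemes for geometric problems?*, in Algorithms, ESA 2005, Lecture Notes in Computer Science 3669 (2005), pp. 448–459.
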